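\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thml}{Theorem}
\newtheorem*{ass}{Assumptions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newcommand{\GL}{\mathrm{GL}}
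\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{Minimal rational curves on Kronecker moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the rational curves of least degree through every point of a moduli space of Kronecker modules of coprime dimension vector. Each of these Fano manifolds has a unique minimal family of rational curves. Its variety of minimal rational tangents is an isomorphic projection of a Segre variety, apart from one series, where it is a union of linear spaces. As a consequence, we classify the moduli spaces up to isomorphism and compute their automorphism groups outside an explicit list. We also prove for them the conjecture that projective space is the only Fano manifold of Picard number one with a non-invertible surjective endomorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

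\subsection{Overview}
Hwang and Mok showed that a Fano manifold of Picard number one is largely controlled by the tangent directions of its minimal rational curves at a general point \cite{HM01, HM04}. To apply their theory to a given manifold, one has to find these curves. This is hardest when the manifold is not covered by lines, since even their degree is then unknown. For moduli spaces of vector bundles on a curve, the problem was solved by Hwang \cite{Hw} and Sun \cite{Sun}.

We solve it for moduli spaces of Kronecker modules. Let $V$ be a vector space of dimension $m$. A Kronecker module $E$ of dimension $(a,b)$ is a linear map
\[
A\colon E_1\otimes V\rightarrow E_2,\qquad \dim E_1=a,\quad \dim E_2=b .
\]
If $a$ and $b$ are coprime, stable modules form a smooth projective variety
\[
M=M(m;a,b).
\]
For $m\geq 3$ and $\dim M>0$, it is a Fano manifold of Picard number one and index $m$ \cite{Dr88, FRS}. The case $a=1$ gives Grassmannians. By a theorem of Dr\'ezet \cite{Dr87}, moduli spaces of sheaves of height zero on $\p^2$ are also moduli spaces of Kronecker modules. To our knowledge, the minimal rational curves on $M$ had been described only for Grassmannians and for the sixfold $M(3;2,3)$ \cite{IM}. It will turn out that these are the only cases in which $M$ is covered by lines.

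\subsection{Results}
There are isomorphisms \cite{Dr87}
\begin{equation}\label{reflect}
M(m;a,b)\cong M(m;b,a),\qquad M(m;a,b)\cong M(m;a,ma-b).
\end{equation}
Using them to minimise $a+b$, we can bring any of the Fano manifolds above to the following form.

\begin{ass}
In the whole article,
\begin{itemize}
\item $m\geq 3$,
\item $\gcd(a,b)=1$,
\item $1\leq a\leq b\leq ma/2$.
\end{itemize}
We call $M$ \emph{exceptional} if $m=3$ and $b=a+1$.
\end{ass}

Degrees of curves are taken with respect to the ample generator $\Theta$ of $\Pic(M)$. For a submodule $S=(S_1,S_2)$ of $E$, put
\[
\sigma(S)=a\dim S_2-b\dim S_1,\qquad s(E)=\min_{0\neq S\subsetneq E}\sigma(S).
\]
The module $E$ is stable if and only if $s(E)>0$. The first result gives this number a geometric meaning.

\begin{thml}[Theorem \ref{pointwise}]\label{A}
For every $E\in M$, the least degree of a rational curve through $E$ is $s(E)$. The curves of this degree through $E$ are the images of lines through the class of $E$ in the spaces
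\[
\p(\Ext^1(E/S,S)),\qquad \sigma(S)=s(E).
\]
\end{thml}

A \emph{minimal family} is an irreducible component $\CH$ of the normalised space of rational curves on $M$ whose members through a general point $E$ form a non-empty projective scheme $\CH_E$. The closure of the set of their tangent directions at $E$ is the \emph{variety of minimal rational tangents},
\[
\CC_E\subseteq \p(T_EM).
\]

\begin{thml}[Propositions \ref{segre}, \ref{linear} and Theorem \ref{unique}]\label{B}
The manifold $M$ has exactly one minimal family.
\begin{itemize}
\item[$\mathbf{(i)}$] If $M$ is not exceptional, its members have degree $a$. The variety $\CC_E$ spans $\p(T_EM)$, and it is the isomorphic image of the Segre variety
\[
\p^{b-1}\times\p^{ma-b-1}
\]
under the projection from a linear space of dimension $a^2-2$.
\item[$\mathbf{(ii)}$] If $M$ is exceptional, its members have degree $a-1$. The variety $\CC_E$ is a union of linear spaces $\p^{3a-5}$, indexed by the $\binom{a+1}{2}$ submodules of $E$ of dimension $(1,2)$.
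\end{itemize}
\end{thml}

It follows that \eqref{reflect} accounts for all coincidences between these moduli spaces. In most cases we can also list the automorphisms.

\begin{thml}[Corollary \ref{torelli} and Theorem \ref{aut}]\label{C}
The variety $M$ determines $(m,a,b)$. Suppose that $a\geq 2$, that $(m;a,b)\neq(4;2,3)$, and that $b\geq a+3$ if $m=3$. Then
\[
\Aut(M)=\PGL(V),
\]
unless $(a,b)=(2,m)$, in which case $\PGL(V)$ has index two in $\Aut(M)$.
\end{thml}

A well-known conjecture states that every surjective endomorphism of a Fano manifold of Picard number one, other than projective space, is an automorphism. It is known, for instance, for homogeneous and quasi-homogeneous manifolds, for threefolds and for hypersurfaces; see \cite{HN} and the references there.

\begin{thml}[Theorem \ref{endo}]\label{D}
If $M$ is not the projective space $M(m;1,1)$, then every surjective endomorphism of $M$ is an automorphism.
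\end{thml}

\subsection{Related work}
The curves in Theorem \ref{B}$\mathbf{(i)}$ are counterparts of Hecke curves on moduli spaces of vector bundles. Sun \cite{Sun} proved that Hecke curves are minimal by computing degrees from a relative Harder--Narasimhan filtration, and Proposition \ref{degree} is the version of his formula for modules. The use of Hecke curves to find isomorphisms and automorphisms is due to Hwang and Ramanan \cite{HR}.

For $a=2$, Theorem \ref{B}$\mathbf{(ii)}$ recovers the three planes through a general point found by Iliev and Manivel \cite{IM}. Vector fields on quiver moduli spaces were computed in \cite{BBFR}, so the new information in Theorem \ref{aut} is the group of components.

\subsection{Methods}
A rational curve in $M$ is a Kronecker module in vector bundles on $\p^1$. The splitting of these bundles expresses the degree of the curve as a sum of numbers $\sigma(S)$. The problem thereby becomes one about submodules of a general module, which reduces to an elementary inequality.

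To exclude other minimal families, we allow finitely many fibres to be unstable. That is, we work with quasimaps in the sense of \cite{CFKM}. Quasimaps with given underlying bundles form an open subset of a vector space, where degenerations can be written down explicitly. Theorem \ref{D} relies in addition on two theorems of Hwang--Mok and Hwang--Nakayama, stated in Section \ref{sectionendo}.

\subsection{Generalisations}
Coprimality is needed for the universal family and in Proposition \ref{extensions}. We do not treat singular moduli spaces. The restrictions in Theorem \ref{aut} ensure that our description of $\CC_E$ holds away from codimension two, and we do not determine $\Aut(M)$ without them. The proof of Theorem \ref{D} uses the action of a semisimple group, so it does not address the conjecture for Fano manifolds without symmetries.

\subsection{Notation and conventions}
The ground field is $\BC$. The space $\p(W)$ parametrises lines in $W$. A submodule is \emph{non-trivial} if it is neither zero nor the whole module. Functions of dimension vectors are also applied to modules. The letter $t$ denotes the coordinate on $\p^1\setminus\{\infty\}$.

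\section{Kronecker modules}

\subsection{Preliminaries}
For two modules $F$ and $G$, there is an exact sequence
\begin{multline}\label{ext}
0\rightarrow\Hom(F,G)\rightarrow\Hom(F_1,G_1)\oplus\Hom(F_2,G_2)\\
\rightarrow\Hom(F_1\otimes V,G_2)\rightarrow\Ext^1(F,G)\rightarrow0 .
\end{multline}
Hence the Euler form $\dim\Hom-\dim\Ext^1$ is
\[
\langle x,y\rangle=x_1y_1+x_2y_2-mx_1y_2 .
\]
We write $q(x)=\langle x,x\rangle$. Our assumptions give $q(a,b)=a^2-b(ma-b)<0$. If $S\subseteq E$ and $Q=E/S$, then
\begin{equation}\label{identities}
\langle S,Q\rangle-\langle Q,S\rangle=m\sigma(S),\qquad
q(S)q(Q)-\langle S,Q\rangle\langle Q,S\rangle=\sigma(S)^2 .
\end{equation}
The second identity holds because the Euler form has determinant $1$, while the dimension vectors of $S$ and $Q$ have determinant $-\sigma(S)$.

Let $R=\Hom(\BC^a\otimes V,\BC^b)$, and let $R^s\subset R$ be the stable locus. We use the following standard facts \cite{Ki, Dr87, Dr88, FRS}.
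\begin{itemize}
\item The set $R^s$ is non-empty, and $R^s\rightarrow M$ is a principal bundle for the group $(\GL_a\times\GL_b)/\BC^*$. In particular, $\dim M=1-q(a,b)$.
\item For $E\in M$, we have $\End(E)=\BC$ and $T_EM=\Ext^1(E,E)$.
\item There is a universal module $\CU_1\otimes V\rightarrow\CU_2$ on $M$. The line bundle $\Theta=\det(\CU_2)^{a}\otimes\det(\CU_1)^{-b}$ is the ample generator of $\Pic(M)\cong\BZ$, and $\omega_M^{-1}=\Theta^m$.
\item For large divisible $k$, the polynomials on $R$ which are semi-invariant for the character defining $\Theta^k$ embed $M$ into a projective space.
\end{itemize}

If $E$ is stable, then $A$ is surjective, since otherwise $(E_1,\im A)$ destabilises. We put $K=\ker A$. It has dimension $ma-b$, and these kernels form a vector bundle,
\begin{equation}\label{taut}
0\rightarrow\CK\rightarrow\CU_1\otimes V\rightarrow\CU_2\rightarrow0 .
\end{equation}

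\subsection{Submodules of a general module}
For integers $0\leq u\leq a$ and $0\leq v\leq b$, we write $u'=a-u$, $v'=b-v$, and
\[
D(u,v)=\langle(u,v),(u',v')\rangle=uu'+vv'-muv' .
\]
The following dimension count is standard, cf.\ \cite{Sch}.

\begin{lemma}\label{count}
Modules with a submodule of dimension $(u,v)$ form a closed subset of $R$ of codimension at least $-D(u,v)$.
\end{lemma}

\begin{proof}
Pairs of a module and such a submodule form a vector bundle of rank $mab-muv'$ over $\mathrm{Gr}(u,a)\times\mathrm{Gr}(v,b)$. Its total space has dimension $\dim R+D(u,v)$ and is proper over $R$.
\end{proof}

\begin{lemma}\label{numerics}
Let $\sigma=av-bu$ and $D=D(u,v)$.
\begin{itemize}
\item[$\mathbf{(i)}$] If $\sigma<0$, then $D\leq-a-1$.
\item[$\mathbf{(ii)}$] If $u\geq1$ and $0<\sigma\leq a$, then $D\leq0$. Equality holds if and only if $M$ is exceptional and $(u,v)=(1,2)$. If $D=-1$, then either $m=3$ and $b\leq a+2$, or $(m;a,b)=(4;2,3)$.
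\end{itemize}
\end{lemma}

\begin{proof}
Put $\mu=b/a\in[1,m/2]$ and $c=(m-1)u-v$. Then
\begin{equation}\label{Dformula}
v=\mu u+\sigma/a,\qquad v'=\mu u'-\sigma/a,\qquad D=-cv'-u(v'-u').
\end{equation}

If $\sigma<0$, then $v'\geq u'+1$ and $c>(m/2-1)u\geq 0$. Therefore $D\leq-(u'+1)-u=-a-1$.

Assume now that $u\geq1$ and $0<\sigma\leq a$. As $v\leq b$, we have $u<a$. Hence $a\geq2$, $\mu>1$ and $u'\geq1$. Since $a$ does not divide $bu$, we have $\sigma<a$. By \eqref{Dformula},
\[
v'\geq u'\geq1,\qquad c>(m/2-1)u-1 .
\]
In particular, $c\geq0$ and $D\leq0$.

If $c=0$, then $m=3$ and $(u,v)=(1,2)$. For these values, $D=a+1-b$.

If $c\geq1$, then $D\leq-1$, and equality forces $c=u'=v'=1$. In that case
\[
a=u+1,\qquad b=(m-1)u,\qquad (m-2)u<4 .
\]
The only solutions with $a$ and $b$ coprime are $(m;a,b)=(3;3,4)$ and $(4;2,3)$.
\end{proof}

\begin{defn}
Let $M^\circ\subseteq M$ be the open set of modules $E$ such that $\sigma(S)>a$ for all non-trivial submodules with $S_1\neq0$.
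\end{defn}

Each non-zero vector $y\in E_2$ spans a submodule $S_y=(0,\BC y)$, with $\sigma(S_y)=a$. Thus $s(E)=a$ for $E\in M^\circ$, and the minimum is attained precisely by the submodules $S_y$.

\begin{cor}\label{general}
If $M$ is not exceptional, then $M^\circ$ is dense.

If $M$ is exceptional, then a general $E$ has exactly $\binom{a+1}{2}$ submodules $S$ of dimension $(1,2)$. They satisfy
\[
\sigma(S)=a-1,\qquad \Hom(S,E/S)=\Ext^1(S,E/S)=0 .
\]
The only other non-trivial submodules with $\sigma\leq a$ are the $S_y$.
\end{cor}

\begin{proof}
The first and the last claim follow from Lemmas \ref{count} and \ref{numerics}.

In the exceptional case, view $A$ as a linear map $E_1\rightarrow\Hom(V,E_2)$. In the projective space of $3\times(a+1)$ matrices, those of rank at most two form a variety of codimension $a-1$ and degree $\binom{a+1}{2}$. A general $\p^{a-1}$ meets it in that many points, all of rank two. These points correspond to the submodules of dimension $(1,2)$.

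The variety of pairs in the proof of Lemma \ref{count} is smooth, so its general fibre over $R$ is finite and reduced. The tangent space to this fibre at $S$ is $\Hom(S,E/S)$, which therefore vanishes. Since $D(1,2)=0$, so does $\Ext^1(S,E/S)$.
\end{proof}

\section{Rational curves}

\subsection{Quasimaps}
\begin{defn}
A \emph{quasimap} $\CE$ is a morphism $\CE_1\otimes V\rightarrow\CE_2$, where $\CE_1$ and $\CE_2$ are vector bundles on $\p^1$ of ranks $a$ and $b$, whose general fibre is stable. Points with unstable fibre are \emph{base points}. We put
\[
\deg\CE=a\deg\CE_2-b\deg\CE_1 .
\]
\end{defn}

Since $M$ is projective, a quasimap determines a morphism $f_\CE\colon\p^1\rightarrow M$. Conversely, every morphism comes from a quasimap without base points, namely the pullback of the universal module. Tensoring $\CE$ with a line bundle changes neither $f_\CE$ nor $\deg\CE$.

\begin{lemma}\label{drop}
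We have $\deg f_\CE^*\Theta\leq\deg\CE$, with equality if there are no base points.
\end{lemma}

\begin{proof}
The semi-invariants which embed $M$ by $\Theta^k$ evaluate on $\CE$ to sections of $\CO(k\deg\CE)$. Their common zeros are the base points. The morphism $f_\CE$ is obtained by cancelling their common factor.
\end{proof}

We will use the following example repeatedly. Let $E\in M$, let $S\subset E$ be non-trivial, and put $Q=E/S$. An element $\varepsilon\in\Hom(Q_1\otimes V,S_2)$ can be viewed as a map $E_1\otimes V\rightarrow E_2$. The pencil
\begin{equation}\label{pencil}
A+t\varepsilon
\end{equation}
is block triangular with constant diagonal blocks. It therefore extends to a quasimap with
\[
\CE_i=S_i\otimes\CO(1)\oplus Q_i\otimes\CO .
\]
By Lemma \ref{drop}, the associated morphism has degree at most $\sigma(S)$. Its derivative at $t=0$ is the class of $\varepsilon$ in $\Ext^1(E,E)$.

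\subsection{Degrees}
Let $\CE$ be a quasimap without base points. After a twist, the least degree of a line bundle summand of $\CE_1\oplus\CE_2$ is zero. Let $\CE_i^k\subseteq\CE_i$ be the sum of the summands of degree at least $k$. As there are no non-zero maps $\CO(k)\rightarrow\CO(l)$ for $l<k$, the pair $\CE^k=(\CE^k_1,\CE^k_2)$ is a family of submodules. For $k\geq1$, it is different from $\CE$.

\begin{prop}\label{degree}
For every $p\in\p^1$,
\[
\deg f_\CE^*\Theta=\sum_{k\geq1}\sigma(\CE^k_p).
\]
Each term with $\CE^k\neq0$ is at least $s(\CE_p)$.
\end{prop}

\begin{proof}
We have $\deg\CE_i=\sum_{k\geq1}\rk\CE_i^k$, so the formula follows from Lemma \ref{drop}. The second claim is the definition of $s$.
\end{proof}

\subsection{Extension lines}
\begin{prop}\label{extensions}
Let $E\in M$, let $S\subset E$ be non-trivial with $\sigma(S)=s(E)$, and put $Q=E/S$. Then
\begin{itemize}
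\item[$\mathbf{(i)}$] every non-split extension of $Q$ by $S$ is stable,
\item[$\mathbf{(ii)}$] $\End(S)=\End(Q)=\BC$ and $\Hom(Q,S)=0$,
\item[$\mathbf{(iii)}$] $\dim\Ext^1(Q,S)\geq2$.
\end{itemize}
\end{prop}

\begin{proof}
Write $s=s(E)$.

$\mathbf{(i)}$ Let $C$ be a non-trivial submodule of a non-split extension. Put $S'=C\cap S$, and let $N\subseteq E$ be the preimage of the image of $C$ in $Q$. Both $S'$ and $N$ are submodules of $E$, and
\[
\sigma(C)=\sigma(S')+\sigma(N)-s .
\]
If $S'=0$ and $N=E$, then $C$ splits the extension. So at least one of $S'$ and $N$ is non-trivial, and $\sigma(C)\geq0$. Since $a$ and $b$ are coprime, $\sigma(C)\neq0$.

$\mathbf{(ii)}$ Suppose that $S$ has a non-zero non-invertible endomorphism. Its kernel and image are non-trivial submodules of $E$ whose values of $\sigma$ add up to $s$. This is impossible, since each value is at least $s>0$. For an endomorphism of $Q$, the same argument applies to the preimages in $E$ of the kernel and the image. Finally, a non-zero map $Q\rightarrow S$ would give a non-zero nilpotent endomorphism of $E$.

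$\mathbf{(iii)}$ The class of $E$ is non-zero. Suppose that it spans $\Ext^1(Q,S)$, so that $\langle Q,S\rangle=-1$. The second identity in \eqref{identities} then gives
\[
q(E)=q(S)+q(Q)+\langle S,Q\rangle-1=s^2-(1-q(S))(1-q(Q)).
\]
By $\mathbf{(ii)}$, both $q(S)$ and $q(Q)$ are at most $1$. As $q(E)<0$, both are at most $0$. The form $q$ has signature $(1,1)$, and the two dimension vectors lie in the same half of the cone $\{q\leq0\}$. Hence
\[
\langle S,Q\rangle+\langle Q,S\rangle\leq0 .
\]
By the first identity in \eqref{identities}, this sum equals $ms-2>0$, a contradiction.
\end{proof}

By part $\mathbf{(i)}$, the universal extension of $Q\otimes\CO$ by $S\otimes\CO(1)$ defines a morphism
\[
\iota_S\colon\p(\Ext^1(Q,S))\rightarrow M,\qquad \iota_S^*\Theta=\CO(s(E)).
\]

\begin{thm}\label{pointwise}
Let $E\in M$. The least degree of a non-constant morphism $f\colon\p^1\rightarrow M$ with $f(0)=E$ is $s(E)$. The morphisms of this degree are the restrictions of the maps $\iota_S$ to lines through the class of $E$.
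\end{thm}

\begin{proof}
Proposition \ref{degree} shows that the degree is at least $s(E)$. Lines exist by Proposition \ref{extensions}$\mathbf{(iii)}$, and they attain this bound.

If $f=f_\CE$ has degree $s(E)$, then $\CE^2=0$, and $S=\CE^1_0$ satisfies $\sigma(S)=s(E)$. The structure maps of $\CE^1$ and $\CE/\CE^1$ go between sums of line bundles of equal degree, so they are constant. Thus
\[
\CE^1=S\otimes\CO(1),\qquad \CE/\CE^1=Q\otimes\CO .
\]
The off-diagonal block is linear in the homogeneous coordinates of $\p^1$, and so it gives a linear map $\BC^2\rightarrow\Ext^1(Q,S)$. This map is injective, because no fibre of $\CE$ splits.
\end{proof}

\section{Minimal rational tangents}
Rational curves of least degree through a general point belong to minimal families, because they cannot degenerate to reducible or non-reduced cycles through that point. We first compute their tangent directions, and then show that there are no other minimal families.

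\subsection{Segre varieties}
Let $E\in M^\circ$. By Theorem \ref{pointwise}, the curves of least degree through $E$ are lines of extensions of $E/S_y$ by $S_y$. The sequence \eqref{ext} gives
\[
\Ext^1(E/S_y,S_y)=\Hom(A^{-1}(\BC y),\BC y).
\]
The quotient of this space by the class of $E$ is $K^*\otimes y$. The curves are therefore the pencils
\begin{equation}\label{hecke}
A+t\,\varphi\otimes y,\qquad \varphi\in(E_1\otimes V)^*,\quad \varphi_{|K}\neq0,\quad 0\neq y\in E_2 .
\end{equation}

For $\xi\in\End(E_1)$, let $\rho(\xi)\in\Hom(K,E_2)$ be the restriction of $A\circ(\xi\otimes1)$ to $K$. Again by \eqref{ext},
\[
T_EM=\Hom(K,E_2)/\im\rho .
\]
The tangent vector of \eqref{hecke} at $t=0$ is the class of $\varphi_{|K}\otimes y$.

\begin{lemma}\label{rank}
If $E\in M^\circ$ and $\xi$ is not a scalar, then $\rk\rho(\xi)\geq3$.
\end{lemma}

\begin{proof}
The map $\rho$ vanishes on scalars. After subtracting an eigenvalue, we may assume that $U=\ker\xi$ and $U'=\im\xi$ are non-zero proper subspaces of $E_1$.

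Put $r=\rk\rho(\xi)$. The map $\xi\otimes1$ sends $\ker\rho(\xi)$ into $K\cap(U'\otimes V)$, and its kernel there lies in $K\cap(U\otimes V)$. Hence
\[
\dim K\cap(U\otimes V)+\dim K\cap(U'\otimes V)\geq ma-b-r .
\]
Since $\dim U+\dim U'=a$, this is equivalent to
\[
\dim A(U\otimes V)+\dim A(U'\otimes V)\leq b+r .
\]
So the submodules $S$ and $S'$ generated by $U$ and $U'$ satisfy
\[
\sigma(S)+\sigma(S')\leq ar .
\]
Both terms on the left exceed $a$, because $E\in M^\circ$.
\end{proof}

\begin{prop}\label{segre}
For $E\in M^\circ$, the tangent directions of the curves of least degree through $E$ form the image of a closed embedding
\[
\p(E_2)\times\p(K^*)\hookrightarrow\p(T_EM).
\]
It is the Segre embedding followed by the projection from $\p(\im\rho)=\p^{a^2-2}$. The image spans $\p(T_EM)$, and it is a linear space only if $a=b=1$.
\end{prop}

\begin{proof}
By Lemma \ref{rank}, the space $\im\rho$ has dimension $a^2-1$. Its projectivisation misses the matrices of rank at most two, which form the secant variety of the Segre variety. So the projection is a closed embedding.

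The Segre variety spans its ambient space, and hence so does its image. The codimension of the image is
\[
(b-1)(ma-b-1)-(a^2-1).
\]
If $(a,b)\neq(1,1)$, then $ma-b\geq b\geq a+1$, and this number is positive.
\end{proof}

\subsection{The exceptional series}
\begin{prop}\label{linear}
Let $M$ be exceptional, let $E\in M$ be general, and let $S\subset E$ have dimension $(1,2)$. Then $\iota_S$ is an immersion of $\p^{3a-4}$ with trivial normal bundle. In particular, the tangent directions at $E$ of the curves of least degree form a union of linear spaces $\p^{3a-5}$, one for each $S$.
\end{prop}

\begin{proof}
By Corollary \ref{general}, we have $\sigma(S)=s(E)=a-1$ and $\langle S,Q\rangle=0$. Hence $\dim\Ext^1(Q,S)=3(a-1)$ by \eqref{identities}.

Let $E'$ be any non-split extension of $Q$ by $S$. The two-term complex in \eqref{ext} for the pair $(E',E')$ is filtered by the complexes for the pairs $(Q,S)$, $(S,S)$, $(Q,Q)$ and $(S,Q)$. The last of these is acyclic by Corollary \ref{general}. Using Proposition \ref{extensions}$\mathbf{(ii)}$, we get an exact sequence
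\[
0\rightarrow\Ext^1(Q,S)/\BC[E']\rightarrow\Ext^1(E',E')\rightarrow\Ext^1(S,S)\oplus\Ext^1(Q,Q)\rightarrow0 .
\]
The first map is the differential of $\iota_S$. The same sequence exists for the universal extension, and its last term is then a trivial bundle. The final claim follows from Theorem \ref{pointwise}.
\end{proof}

\subsection{Uniqueness}
Let $\CH$ be a minimal family of curves of degree $d$. Choose a general member $f\colon\p^1\rightarrow M$ and a general point of $\p^1$, which we call $0$. Then $f$ is free, $df(0)\neq0$, and $E=f(0)$ is a general point of $M$. Let $\CE$ be the quasimap without base points associated to $f$.

\begin{lemma}\label{degeneration}
Let $\Lambda\subseteq\Hom(\CE_1\otimes V,\CE_2)$ be an irreducible variety containing $\CE$, all of whose members have fibre isomorphic to $E$ at $0$. Then for every $\lambda\in\Lambda$, the associated morphism $f_\lambda$ is constant or has degree $d$.
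\end{lemma}

\begin{proof}
Let $\Lambda'\subseteq\Lambda$ be the set of quasimaps without base points for which $f_\lambda$ is free and birational onto its image. It is open and contains $\CE$. Free morphisms are smooth points of $\Hom(\p^1,M)$. So all $f_\lambda$ with $\lambda\in\Lambda'$ lie in the same component as $f$, and they define points of $\CH_E$.

Approach a given $\lambda\in\Lambda$ along a curve in $\Lambda'$. As $\CH_E$ is projective, the corresponding cycles converge to an integral curve $C$ of degree $d$. This curve contains $f_\lambda(t)$ whenever $t$ is not a base point of $\lambda$. If $f_\lambda$ is not constant, then its image is $C$, and its degree is at least $d$. The opposite inequality is Lemma \ref{drop}.
\end{proof}

\begin{thm}\label{unique}
The manifold $M$ has exactly one minimal family. Its members have degree $a-1$ if $M$ is exceptional, and degree $a$ otherwise.
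\end{thm}

\begin{proof}
We first show that $d\leq a$. Split $\CE_1$ and $\CE_2$ into line bundles, and trivialise these away from $\infty$. The structure map becomes a polynomial matrix $A(t)$, in which an entry from $\CO(k)$ to $\CO(l)$ has degree at most $l-k$. Let $\Lambda$ be the affine space of all such matrices with the same constant term $A=A(0)$.

The class of $A'(0)$ in $T_EM$ is non-zero. Hence some matrix $\varepsilon$, obtained by keeping a single entry of $A'(0)$, has non-zero class. The pencil $A+t\varepsilon$ belongs to $\Lambda$ and gives a non-constant morphism. Since $\varepsilon$ has rank one, this is a pencil \eqref{pencil} for some $S_y$. The morphism thus has degree at most $a$, and Lemma \ref{degeneration} gives $d\leq a$.

Next, suppose that $M$ is exceptional and $d=a$. By Proposition \ref{degree} and Corollary \ref{general}, there are two possibilities.

In the first, $\CE^1$ has rank $(0,1)$ and $\CE^2=0$. Then evaluation at $0$ is a surjective linear map $\Hom(\CE_1\otimes V,\CE_2)\rightarrow R$. The preimage of the orbit of $E$ is irreducible, and up to isomorphism it contains every pencil $A+t\varphi\otimes y$. Take $S\subset E$ of dimension $(1,2)$. The space $\Hom(Q_1\otimes V,S_2)$ is spanned by maps of rank one, and its image in $T_EM$ is non-zero by Proposition \ref{linear}. So one of these pencils is of the form \eqref{pencil} for $S$ and is non-constant. Its morphism has degree at most $a-1$, contradicting Lemma \ref{degeneration}.

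In the second, $a=2$, $\CE^1=\CE^2$ has rank $(1,2)$, and $\CE^3=0$. Then the affine space $\Lambda$ contains all pencils \eqref{pencil} for $S=\CE^1_0$. One of them gives a non-constant morphism of degree $1<d$, again a contradiction.

We conclude that $d=s(E)$ in all cases. By Proposition \ref{degree} and Corollary \ref{general}, the pair of bundles $(\CE_1,\CE_2)$ is then independent of $\CH$. The free morphisms arising from this pair are parametrised by an open subset of a vector space. They therefore lie in a single component of $\Hom(\p^1,M)$.
\end{proof}

\section{Morphisms}

\subsection{Isomorphisms}
\begin{cor}\label{torelli}
The isomorphism class of $M$ determines the triple $(m,a,b)$.
\end{cor}

\begin{proof}
The number $m$ is the index of $M$. By Propositions \ref{segre} and \ref{linear}, the manifold is exceptional if and only if $\CC_E$ is a finite union of proper linear subspaces. The degree of the minimal family then determines $a$. Finally,
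\[
\dim M=b(ma-b)-a^2+1
\]
is strictly increasing in $b$ for $b\leq ma/2$.
\end{proof}

\begin{rmk}
The manifolds $M(3;13,18)$ and $M(3;14,15)$ both have dimension $210$ and index $3$, and their minimal rational curves have degree $13$. For the first, $\CC_E\cong\p^{17}\times\p^{20}$. For the second, $\CC_E$ is a union of linear spaces $\p^{37}$.
\end{rmk}

\subsection{Automorphisms}
\begin{lemma}\label{faithful}
If $M$ is not exceptional, then $\PGL(V)$ acts faithfully on $M$.
\end{lemma}

\begin{proof}
The group is simple, so it suffices to find a point which is not fixed. Let $E$ be general. Choose independent $v,w\in V$ such that $A$ is injective on $E_1\otimes v$ and on $E_1\otimes w$. Take $0\neq x\in E_1$, and put $y=A(x\otimes v)$.

The space $K$ has dimension at least two. It meets the span of $x\otimes v$ and $E_1\otimes w$ in dimension at most one. We can therefore choose $\varphi\in(E_1\otimes V)^*$ with
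\[
\varphi(x\otimes v)=-1,\qquad \varphi(E_1\otimes w)=0,\qquad \varphi_{|K}\neq0 .
\]
The module $A+\varphi\otimes y$ lies on the curve \eqref{hecke}, so it is stable. It is injective on $E_1\otimes w$ but not on $E_1\otimes v$. Hence it is moved by any element exchanging $v$ and $w$.
\end{proof}

\begin{lemma}\label{cohomology}
If $a\geq2$, then
\[
\End(\CU_1)=\End(\CU_2)=\BC,\qquad \Hom(\CU_2,\CU_1)=0,\qquad \Ext^1(\CU_2,\CK)=\BC .
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{count} and \ref{numerics}$\mathbf{(i)}$, the complement of $R^s$ has codimension at least three. Hence
\[
H^0(R^s,\CO)=\BC[R],\qquad H^1(R^s,\CO)=0 .
\]
Taking invariants under the reductive group $\GL_a\times\GL_b$, we get $\Ext^1(\CU_i,\CU_j)=0$. We also find that $\Hom(\CU_i,\CU_j)$ is the space of equivariant polynomial maps $R\rightarrow\Hom(E_i,E_j)$. Equivariance under the scalars in $\GL_b$ forces such a map to be homogeneous of degree $j-i$. This proves the first two claims. The third follows by applying $\Hom(\CU_2,-)$ to \eqref{taut}.
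\end{proof}

\begin{thm}\label{aut}
Suppose that $a\geq 2$, that $(m;a,b)\neq(4;2,3)$, and that $b\geq a+3$ if $m=3$. Then $\PGL(V)$ has index two in $\Aut(M)$ if $(a,b)=(2,m)$, and it equals $\Aut(M)$ otherwise.
\end{thm}

\begin{proof}
Let $g\in\Aut(M)$. By Lemmas \ref{count} and \ref{numerics}$\mathbf{(ii)}$, the complement of $W=M^\circ\cap g^{-1}(M^\circ)$ has codimension at least two. The differential of $g$ preserves tangent directions of curves of least degree. By Proposition \ref{segre}, it induces an isomorphism over $W$,
\[
\p(\CU_2)\times_W\p(\CK^*)\cong\p(g^*\CU_2)\times_W\p(g^*\CK^*).
\]
As $W$ is connected, this isomorphism either respects the two factors everywhere or exchanges them everywhere.

An exchange requires $b=ma-b$, that is, $(a,b)=(2,m)$. In that case it does occur. The second isomorphism in \eqref{reflect} replaces $K\subset E_1\otimes V$ by its annihilator, after a choice of $V\cong V^*$, and it interchanges $E_2$ with $K^*$. It remains to show that an automorphism respecting the factors lies in $\PGL(V)$.

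For such $g$, the bundles $g^*\CU_2$ and $g^*\CK$ are twists of $\CU_2$ and $\CK$ by line bundles on $W$, and hence on $M$. Since $g$ acts trivially on $\Pic(M)\cong\BZ$, a comparison of determinants gives
\[
g^*\CU_2\cong\CU_2,\qquad g^*\CK\cong\CK .
\]
Thus \eqref{taut} and its pullback are two extensions of $\CU_2$ by $\CK$. By Lemma \ref{cohomology}, they are non-split and their classes are proportional. We obtain an isomorphism
\[
g^*\CU_1\otimes V\cong\CU_1\otimes V
\]
compatible with the maps to $\CU_2$.

The bundle $\CU_1$ is simple, so $g^*\CU_1\cong\CU_1$ by the Krull--Schmidt theorem. The isomorphism above then has the form $1\otimes h$ with $h\in\GL(V)$. Hence the pullback of the universal module by $g$ is its translate by $h$, and $g\in\PGL(V)$.
\end{proof}

\subsection{Endomorphisms}\label{sectionendo}
Let $X$ be a Fano manifold of Picard number one. We need the following two results.

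\begin{thm}[Hwang--Mok \cite{HM01, HM04}]\label{HM}
Assume that, for some minimal family on $X$, the variety of minimal rational tangents at a general point is smooth, irreducible and not a linear space. Let $f_z\colon X\rightarrow X$ be a holomorphic family of surjective morphisms over a disc. Then $f_z=g_z\circ f_0$ for small $z$, where $g_z$ is a holomorphic family of automorphisms.
\end{thm}

\begin{thm}[Hwang--Nakayama \cite{HN}]\label{HN}
Assume that there is an immersion $\p^k\rightarrow X$ with trivial normal bundle, where $0<k<\dim X$. Then every surjective endomorphism of $X$ is an automorphism.
\end{thm}

\begin{thm}\label{endo}
If $(a,b)\neq(1,1)$, then every surjective endomorphism of $M$ is an automorphism.
\end{thm}

\begin{proof}
If $M$ is exceptional, the claim follows from Proposition \ref{linear} and Theorem \ref{HN}, since $0<3a-4<a^2+a=\dim M$.

Assume that $M$ is not exceptional. Then Theorem \ref{HM} applies by Proposition \ref{segre}. Let $f$ be a surjective endomorphism with $f^*\Theta=\Theta^d$. It is finite of degree $d^{\dim M}$. Suppose that $d>1$.

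Let $G$ be the identity component of the linear algebraic group $\Aut(M)$. Consider the closed subgroup
\[
\{(g,g')\in G\times G\mid f\circ g=g'\circ f\}.
\]
Its first projection is injective, because $f$ is surjective. This projection is also surjective, by Theorem \ref{HM} applied to the families $f\circ\exp(z\xi)$ with $\xi\in\mathrm{Lie}(G)$. The subgroup is therefore the graph of a homomorphism $\phi\colon G\rightarrow G$. The kernel of $\phi$ preserves the fibres of $f$, so it is finite. Thus $\phi$ is an isogeny.

Let $H\subseteq G$ be a maximal connected semisimple subgroup. It is non-trivial by Lemma \ref{faithful}. By the Levi--Malcev theorem, $\phi(H)$ is conjugate to $H$. After composing $f$ with an element of $G$, we may assume that $\phi(H)=H$. Then $\phi$ induces an automorphism of the semisimple Lie algebra of $H$, and some power of this automorphism is inner. Replacing $f$ by an iterate composed with an element of $H$, we may assume that $f$ commutes with $H$. These changes preserve the inequality $d>1$.

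As $H$ is connected and has no non-trivial characters, a line bundle on $M$ has at most one $H$-linearisation. So the isomorphism
\[
f^*\omega_M^{-1}\cong\omega_M^{-d}
\]
is $H$-equivariant. Choose a subgroup $\BC^*\subset H$. For a $\BC^*$-fixed point $x$, let $w(x)$ be the weight of $\omega_M^{-1}$ at $x$. Then $f(x)$ is also fixed, and
\[
w(f(x))=d\cdot w(x).
\]
The function $w$ takes finitely many values, so iteration shows that it vanishes identically.

On the other hand, $\BC^*$ has a one-dimensional orbit. The degree of $\omega_M^{-1}$ on its closure is proportional to the difference of the weights at its two ends. This degree is therefore zero, contradicting ampleness.
\end{proof}

\end{document}
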